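\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PDO}{$\Psi$DO}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[The X-ray transform with fold caustics: a short proof]
{A short proof of the Stefanov--Uhlmann theorem on X-ray transforms with fold caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Stefanov and Uhlmann: near a geodesic-like curve with a fold conjugate point, the normal operator of the X-ray transform is a pseudodifferential operator of order $-1$ plus a Fourier integral operator of order $-n/2$, whose Lagrangian is the conormal bundle of the conjugate locus. We insert the Fourier inversion formula in the definition of the operator and observe that, away from time zero, the resulting phase is non-degenerate. No normal form and no composition theorem is needed. The fold condition serves only to identify the Lagrangian, and the same argument covers cusps and umbilics.
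\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to give a short proof of the main result of \cite{SU}, in its original generality. Let $Xf(\gamma)$ be a weighted integral of $f$ over $\gamma$, where $\gamma$ runs over the geodesics, or geodesic-like curves, close to a fixed one $\gamma_0$ in an $n$-dimensional manifold. To find out which singularities of $f$ are determined by $Xf$, one studies a localized normal operator $N$. In the absence of conjugate points, $N$ is a pseudodifferential operator (\PDO) of order $-1$, see \cite{Guillemin, SU-Duke, FSU}. Stefanov and Uhlmann \cite{SU} proved that a conjugate point of fold type adds to it a Fourier integral operator (FIO) of order $-n/2$.

Two approaches to this result are known. In \cite{SU}, the exponential map is inverted on each side of the fold, its Jacobian is expanded in powers of the square root of the distance to the caustic, and the resulting kernel is recognized as a conormal distribution. Holman and Uhlmann \cite{HU} write $N$ as a product of four push-forwards and pull-backs, and verify the hypotheses of the clean composition theorem at each step. They treat geodesics without self-intersections, and allow regular conjugate points of any order. That method was extended to double fibrations in \cite{Chihara} and to tensors on surfaces in \cite{HK}. When $n=2$, the composition is easier because $X$ is associated with a local canonical graph \cite{MSU}; see also \cite{Zhang}. A recent survey is \cite{JR}.

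Here we neither compute the kernel nor compose operators. The function $Nf(p)$ is a weighted integral of $f(\exp_p(v))$ over $v\in T_pM$. By Fourier inversion, the kernel of $N$ is therefore an oscillatory integral with phase
\begin{equation}\label{phase}
\phi=\eta\cdot(\exp_p(v)-q).
\end{equation}
Our observation is that one should not integrate $v$ out. If it is kept as a phase variable along with $\eta$, then $\phi$ is non-degenerate at every conjugate vector of order one, as an immediate consequence of one of Warner's axioms. The contribution of the conjugate point is then an FIO by definition, and its order and canonical relation can be read off. The proof does not depend on any result of the papers above. It also applies to umbilic conjugate points, which are singular and hence excluded in \cite{HU, Chihara}; see section~\ref{sec_other}.

The individual tools are not new. Writing a pull-back or a push-forward as an oscillatory integral is classical \cite{GS}, and is done in \cite{HU} for each factor separately. The rescaling that turns $v$ into a homogeneous variable comes from H\"ormander's proof of the composition theorem \cite{H}. Near $t=0$ we factor the exponential map as in \cite{FSU, SU}, and then compute the symbol by an elementary case of stationary phase; that method has been applied to normal operators in, e.g., \cite{Vasy, HK, HJS}. The Wronskian argument in Lemma~\ref{lemma_geom}(c) is taken from \cite{SU}.

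\section{Formulation of the theorem}\label{sec_form}
Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$, and let $\exp$ be a regular exponential map on $M$, see section~\ref{sec_reg}. It need not be that of $g$. For $v\ne0$, set
\[
L=L(p,v)=\d_v\exp_p(v),\qquad \Coker L=\{\eta\in T^*_{\exp_p(v)}M;\; \eta L=0\}.
\]
In coordinates, vectors are columns and covectors are rows. The vector $v$ is \emph{conjugate} at $p$ if $\Ker L\neq0$, and its \emph{order} is $\dim\Ker L$. Let $S(p)$ be the set of conjugate vectors at $p$, and let $S=\{(p,v);\; v\in S(p)\}$. Near a conjugate vector of order one, both are smooth hypersurfaces by Lemma~\ref{lemma_one}. Such a vector is of \emph{fold type} if $\Ker L$ is transversal to $S(p)$.

Fix $(p_0,\theta_0)\in SM$, and let $\gamma_0(t)=\exp_{p_0}(t\theta_0)$, $t\in I$, where $I\ni0$ is a compact interval. Let $V\ni p_0$ be an open set whose closure does not contain the endpoints of $\gamma_0$. Let $\mathcal U\subset SM$ be a neighborhood of $(p_0,\theta_0)$, and let $U$ be its projection to $M$. Given weights $\kappa\in C^\infty(TM\setminus0)$ and $\kappa^\sharp\in C_0^\infty(\mathcal U)$, define
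\begin{equation}\label{N}
\begin{split}
Nf(p)&=\int_{S_pM}\int_I b(p,t,\theta)f(\exp_p(t\theta))\,\d t\,\d\sigma_p(\theta),\\
b(p,t,\theta)&=\kappa^\sharp(p,\theta)\,\kappa\big(\exp_p(t\theta),\partial_t\exp_p(t\theta)\big),
\end{split}
\end{equation}
where $\d\sigma_p$ is the surface measure on $S_pM$. For the geodesics of $g$ and $\kappa^\sharp=\bar\kappa$, this is the formula for $X^*X$.

Let $v_0=t_0\theta_0$, $0<t_0\in I$, be conjugate at $p_0$, and let $\mathcal O\subset TM\setminus 0$ be a small open neighborhood of $(p_0,v_0)$. The corresponding \emph{conjugate locus} is
\[
\Sigma=\{(p,\exp_p(v));\; (p,v)\in S\cap\mathcal O\}.
\]

\begin{theorem}[{\cite[Theorem~2.1]{SU}}]\label{thm_main}
Assume that $v_0$ is of fold type, and that no other vector $t\theta_0$ with $t\in I$, $\gamma_0(t)\in\overline V$, is conjugate at $p_0$. If $\mathcal U$ is sufficiently small, then $N:C_0^\infty(V)\to C_0^\infty(U)$ can be written as
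\[
N=A+F.
\]
Here $A$ is a classical \PDO\ of order $-1$ with principal symbol
\begin{equation}\label{symbol}
2\pi\int_{S_xM}\delta(\xi(\theta))\,(\kappa^\sharp\kappa)(x,\theta)\,\d\sigma_x(\theta),
\end{equation}
and $F$ is an FIO of order $-n/2$ whose Lagrangian is the conormal bundle $\mathcal N^*\Sigma\setminus0$ of the smooth hypersurface $\Sigma$. The canonical relation of $F$ is
\begin{equation}\label{C}
\mathcal C=\big\{(p,\xi,q,\eta);\; (p,v)\in S\cap\mathcal O,\ q=\exp_p(v),\ 0\ne\eta\in\Coker L,\ \xi=\eta\,\partial_p\exp_p(v)\big\},
\end{equation}
and $\xi\ne0$ on $\mathcal C$.

If $\exp$ is the exponential map of $g$, and vectors are identified with covectors by $g$, then $\mathcal C$ consists of the points $(p,J'(0),q,J'(1))$, where $(p,v)\in S\cap\mathcal O$, $q=\exp_p(v)$, and $J\not\equiv0$ is a Jacobi field along $t\mapsto\exp_p(tv)$ with $J(0)=J(1)=0$.
\end{theorem}

\begin{remark}
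As usual, $\mathcal C$ is obtained from the Lagrangian by changing the sign of the second covector. The formula displayed in the arXiv version of \cite[Theorem~2.1]{SU} has $\xi=-\eta\,\partial_p\exp_p(v)$. That is the equation of $\mathcal N^*\Sigma$ before this change, see \eqref{Lambda}.
\end{remark}

\begin{remark}
In \cite{SU}, the hypotheses are phrased in terms of $\supp f$ or $V$, rather than $\overline V$. If they are known on $V$ only, the theorem applies to functions supported in any fixed compact subset of $V$. Some such reading is necessary, since a conjugate point on $\partial V$ may enter $V$ when $\gamma_0$ is perturbed.
\end{remark}

\section{Regular exponential maps and conjugate vectors of order one}\label{sec_reg}
Regular exponential maps are defined in \cite{SU} by Warner's axioms (R1)--(R3), see \cite{Warner}, and two additional ones. We list those that we use.
\begin{itemize}
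\item[(R1)] For $v\ne0$, $\exp_p(v)$ is smooth in $(p,v)$, and $\partial_t\exp_p(tv)\ne0$.
\item[(R2)] For $v\ne0$, the map $\alpha\mapsto\d_v^2\exp_p(v)(v,\alpha)$ induces an isomorphism from $\Ker L$ onto $T_{\exp_p(v)}M/\Ran L$.
\item[(R4)] For $v\ne0$, $\exp_p(tv)$ is smooth in $(p,t,v)$ across $t=0$, where its value is $p$ and its $t$-derivative is $v$.
\item[(R5)] The map $(p,v)\mapsto\big(\exp_p(v),-\partial_t\exp_p(tv)|_{t=1}\big)$ is its own inverse.
\end{itemize}
Of (R5), we need only that this map is a local diffeomorphism, which is true for magnetic geodesics as well.

In local coordinates, $L$ is a matrix depending on $(p,v)$, and we write $\d L$ for its differential in all those variables. Thus $\eta(\d L)\alpha$ is a one-form on $TM$.

\begin{lemma}\label{lemma_one}
At a conjugate vector of order one,
\begin{equation}\label{T}
\eta(\d L)\alpha\ne0\quad\text{for all }\alpha\in\Ker L\setminus0,\ \ \eta\in\Coker L\setminus0.
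\end{equation}
Moreover, $\d_v\det L\ne0$ there.
\end{lemma}

\begin{proof}
On the radial vector $(0,v)$, the form $\eta(\d L)\alpha$ takes the value $\eta\,\d_v^2\exp_p(v)(v,\alpha)$. Since $\Ker\eta=\Ran L$, this is not zero by (R2). The adjugate $B$ of $L$ is non-zero and satisfies $BL=LB=0$, so $B=c\,\alpha\eta$ with $c\ne0$. Hence $\d\det L=\tr(B\,\d L)=c\,\eta(\d L)\alpha$ does not vanish on $(0,v)$ either.
\end{proof}

\section{Geometry of the conjugate locus}\label{sec_geom}
Set $\Phi(p,v)=(p,\exp_p(v))$, so that
\[
\d\Phi=\begin{pmatrix}\mathrm{Id}&0\\ \partial_p\exp_p(v)&L\end{pmatrix}.
\]
As $(p,v)$ runs over an open set $\Omega\subset TM\setminus0$, the non-zero covectors annihilating $\Ran\d\Phi$ form the set
\begin{equation}\label{Lambda}
\Lambda_\Omega=\big\{\big(p,\exp_p(v),\,\eta\,\partial_p\exp_p(v),\,-\eta\big);\; (p,v)\in\Omega,\ 0\ne\eta\in\Coker L\big\}.
\end{equation}
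In particular, this set does not depend on the coordinates. Only conjugate vectors contribute to it.

\begin{lemma}\label{lemma_geom}\ 

(a) If $v_0$ is of fold type and $\mathcal O$ is small enough, then all conjugate vectors in $\mathcal O$ have order one, $\Sigma$ is a smooth hypersurface, and $\Lambda_{\mathcal O}=\mathcal N^*\Sigma\setminus0$.

(b) In \eqref{Lambda}, $\eta\,\partial_p\exp_p(v)\ne0$.

(c) If $\exp$ is the exponential map of $g$, then the annihilator of $\Ran\d\Phi$ consists of the pairs $(J'(0),-J'(1))$, where $J$ is a Jacobi field along $t\mapsto\exp_p(tv)$ with $J(0)=J(1)=0$.
\end{lemma}

\begin{proof}
(a) The rank of $L$ is at least $n-1$ near $(p_0,v_0)$. By the fold condition, $\Ker\d\Phi=0\times\Ker L$ is not tangent to $S$ at that point. Therefore $\Phi|_S$ is an immersion there, and it embeds $S\cap\mathcal O$ for small $\mathcal O$. We have $T\Sigma=\d\Phi(TS)\subset\Ran\d\Phi$, and both spaces have dimension $2n-1$. They thus coincide, and so do their annihilators.

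(b) By (R5), $(p,v)\mapsto\exp_p(v)$ is a submersion, so $\eta\ne0$ cannot annihilate both $L$ and $\partial_p\exp_p(v)$.

(c) Varying $(p,v)$ varies the geodesic, so each vector in $\Ran\d\Phi$ is of the form $(K(0),K(1))$ with $K$ a Jacobi field. By the Jacobi equation, $\langle J',K\rangle-\langle J,K'\rangle$ is constant, hence
\[
\langle J'(0),K(0)\rangle-\langle J'(1),K(1)\rangle=0.
\]
Thus $J\mapsto(J'(0),-J'(1))$ maps the Jacobi fields vanishing at $0$ and $1$ injectively into the annihilator. Both spaces have dimension $\dim\Ker L$.
\end{proof}

\section{The operator $N$ near $t=0$}\label{sec_diag}
Fix coordinates $x$ near $p_0$, and assume from now on that $U$ lies in a fixed compact subset of the chart.

\begin{proposition}\label{pr_A}
There is $\eps>0$, independent of the weights, with the following property. Let $\chi_0\in C_0^\infty((-\eps,\eps))$, $\chi_0(0)=1$, and let $A$ be given by \eqref{N} with $\chi_0(t)b$ in place of $b$. Then $A$ is a classical \PDO\ of order $-1$ with principal symbol \eqref{symbol}.
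\end{proposition}

\begin{proof}
For small $t$, the curves stay in the chart, and by (R4), $\exp_x(t\theta)=x+t\,m(x,t,\theta)$ with $m$ smooth and $m(x,0,\theta)=\theta$. Fourier inversion gives $A=a(x,D)$, where
\[
a(x,\xi)=\int_{S_xM}\int e^{\i t\,\xi\cdot m}\chi_0b\,\d t\,\d\sigma_x(\theta).
\]
Write $\xi=\lambda\omega$ with $\lambda>0$, $|\omega|_g=1$. Choose $\psi\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and split $a=a_1+a_2$ by inserting the factors $\psi(\omega\cdot\theta)$ and $1-\psi(\omega\cdot\theta)$. On the support of the first factor, the function $\theta\mapsto\omega\cdot m$ on $S_xM$ has no critical points. On the support of the second one, $\partial_t(t\,\omega\cdot m)\ne0$. Indeed, both statements are clear at $t=0$, where $m=\theta$, and by compactness they hold for $|t|\le\eps$ if $\eps$ is small.

Integration by parts in $t$ now shows that $a_2\in S^{-\infty}$. In $a_1$, integrate first over the level sets of $s=\omega\cdot m$. This produces the smooth function
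\[
c(t,s)=\int_{S_xM}\delta(s-\omega\cdot m)\,\psi(\omega\cdot\theta)\,\chi_0b\,\d\sigma_x(\theta),
\]
compactly supported in $(t,s)$ and depending smoothly on the parameters $(x,\omega)$. With $\tilde c(\tau,s)=\int e^{\i t\tau}c(t,s)\,\d t$, we get
\[
a_1=\iint e^{\i\lambda ts}c(t,s)\,\d t\,\d s=\frac1\lambda\int\tilde c(\tau,\tau/\lambda)\,\d\tau .
\]
Since $\tilde c$ and its derivatives decay rapidly in $\tau$, uniformly in $s$, the last integral is a smooth function of $(x,\omega,1/\lambda)$ up to $1/\lambda=0$, where it equals $2\pi c(0,0)$. This says that $a_1$ is a classical symbol of order $-1$ with principal part $2\pi c(0,0)/\lambda$, which is \eqref{symbol}.
\end{proof}

\section{The Schwartz kernel of $N$ away from $t=0$}\label{sec_F}
We recall the definition of an FIO from \cite{H}. Let $\phi(p,q,\vartheta)$ be real, smooth and homogeneous of degree one in $\vartheta$ on an open conic subset of $\R^{2n}\times(\R^k\setminus0)$, with $\d\phi\ne0$. It is a \emph{non-degenerate phase} if the $k$ differentials $\d\phi_{\vartheta_j}$ are linearly independent on the critical set $\{\phi_\vartheta=0\}$. Then $(p,q,\phi_p,\phi_q)$ is a Lagrangian immersion of that set, and $\phi$ is said to parametrize its image. An operator is an FIO of order $\mu$ with Lagrangian $\Lambda$ if its kernel is, up to a smooth function, a locally finite sum of integrals $\int e^{\i\phi}a\,\d\vartheta$ in local coordinates, where $\phi$ is a non-degenerate phase parametrizing a (possibly empty) part of $\Lambda$, and $a$ is a symbol of order $\mu+n/2-k/2$.

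\begin{proposition}\label{pr_F}
Let $\Omega\subset TM\setminus0$ be an open set such that \eqref{T} holds on $S\cap\Omega$, and let $W\in C_0^\infty(\Omega)$. Then
\begin{equation}\label{F}
Ff(p)=\int_{T_pM}W(p,v)f(\exp_p(v))\,\d v
\end{equation}
is an FIO of order $-n/2$ with the (immersed) Lagrangian $\Lambda_\Omega$.
\end{proposition}

\begin{proof}
By a partition of unity, we may assume that each of $p$ and $\exp_p(v)$ stays in one chart on $\supp W$. We absorb the density of $\d v$ in $W$. By Fourier inversion, the kernel of $F$ is
\[
(2\pi)^{-n}\iint e^{\i\phi}\,W(p,v)\,\d v\,\d\eta,\qquad \phi=\eta\cdot(\exp_p(v)-q).
\]
Cutting off a neighborhood of $\eta=0$ changes it by a smooth function. Take $\vartheta=(\zeta,\eta)\in\R^{2n}$, $\zeta=|\eta|v$, as the phase variable. Then $\phi$ is homogeneous of degree one, $\phi_q=-\eta\ne0$, and
\[
W\,\d v\,\d\eta=|\eta|^{-n}W(p,\zeta/|\eta|)\,\d\vartheta.
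\]
On the support of this amplitude, $|\zeta|\le C|\eta|$, so it is a symbol of order $-n$. As $k=2n$, this corresponds to $\mu=-n/2$.

The critical set, the non-degeneracy and the Lagrangian are not affected by a change of the phase variables, so we return to $(v,\eta)$. The critical set is given by
\[
\phi_\eta=\exp_p(v)-q=0,\qquad \phi_v=\eta L=0,
\]
and on it, $(p,q,\phi_p,\phi_q)$ is the point in \eqref{Lambda}. Suppose that at a critical point there is a linear relation $\beta\,\d\phi_\eta+(\d\phi_v)\alpha=0$, that is,
\[
\beta\,\d\big(\exp_p(v)-q\big)+(\d\eta)L\alpha+\eta(\d L)\alpha=0.
\]
The coefficient of $\d q$ gives $\beta=0$. That of $\d\eta$ gives $L\alpha=0$. What remains is $\eta(\d L)\alpha=0$, and then $\alpha=0$ by \eqref{T}. Thus $\phi$ is non-degenerate.
\end{proof}

\section{Decomposition of $N$. Proof of Theorem~\ref{thm_main}}\label{sec_proof}
Take $\mathcal O$ as in Lemma~\ref{lemma_geom}(a), and $\eps$ as in Proposition~\ref{pr_A}. Let $\Omega$ be the union of $\mathcal O$ and the open set of all non-zero, non-conjugate vectors. Then \eqref{T} holds on $S\cap\Omega$ by Lemma~\ref{lemma_one}, and $\Lambda_\Omega=\Lambda_{\mathcal O}=\mathcal N^*\Sigma\setminus0$.

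By hypothesis, the compact set $T=\{t\in I;\;\gamma_0(t)\in\overline V\}$ is covered by the two open sets
\[
(-\eps,\eps)\quad\text{and}\quad\{t\in\operatorname{int}I;\;(p_0,t\theta_0)\in\Omega\}.
\]
Choose smooth $\chi_0$, $\chi_1$, compactly supported in the first and in the second set, respectively, with $\chi_0+\chi_1=1$ near $T$. Note that $\chi_0(0)=1$. If $\mathcal U$ is small enough, then by compactness, for all $(p,\theta)\in\mathcal U$ and $t\in I$,
\[
\exp_p(t\theta)\in V\ \Longrightarrow\ \chi_0(t)+\chi_1(t)=1,\qquad
t\in\supp\chi_1\ \Longrightarrow\ (p,t\theta)\in\Omega.
\]
Hence $N=A+F$ on $C_0^\infty(V)$, where $A$ and $F$ are given by \eqref{N} with $\chi_0b$ and $\chi_1b$ in place of $b$. Proposition~\ref{pr_A} applies to $A$. The substitution $v=t\theta$, made separately for $t>0$ and $t<0$, brings $F$ to the form \eqref{F} with
\[
W(p,v)=|v|^{1-n}\sum_\pm(\chi_1b)\big(p,\pm|v|,\pm v/|v|\big)\in C_0^\infty(\Omega).
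\]
By Proposition~\ref{pr_F}, $F$ is an FIO of order $-n/2$ with Lagrangian $\mathcal N^*\Sigma\setminus0$. Changing the sign of the last entry in \eqref{Lambda} gives \eqref{C}, and the remaining statements are parts (b) and (c) of Lemma~\ref{lemma_geom}. \qed

\begin{remark}
The amplitude of $F$ is homogeneous for large $\eta$, so $F$ is classical, and it is elliptic exactly over those points of $S\cap\mathcal O$ where $W\ne0$. The proof in \cite{SU} yields in addition the coefficient of the leading singularity of the kernel at $\Sigma$. That is a separate result, \cite[Theorem~6.1]{SU}, which we neither use nor reprove.
\end{remark}

\section{Conjugate points of other types. Examples}\label{sec_other}
Transversality of $\Ker L$ to $S(p_0)$ was used only in Lemma~\ref{lemma_geom}(a). Without it, $\Sigma$ may be singular, but the decomposition survives.

\begin{theorem}\label{thm_other}
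In Theorem~\ref{thm_main}, replace the fold assumption by condition \eqref{T} at $(p_0,v_0)$. Then for small $\mathcal O$, the set $\Lambda_{\mathcal O}$ is an embedded Lagrangian, and all conclusions other than the smoothness of $\Sigma$ hold with $\Lambda_{\mathcal O}$ in place of $\mathcal N^*\Sigma\setminus0$.
\end{theorem}

\begin{proof}
It is enough to test \eqref{T} on unit $\alpha$ and $\eta$, so by compactness it holds on $S$ near $(p_0,v_0)$. The phase \eqref{phase} is then non-degenerate there, and its critical set $Z=\{(p,v,\eta);\;\eta L=0,\ \eta\ne0\}$ is a manifold, immersed by the map in \eqref{Lambda}. That map retains $\eta$, so it is injective on the compact set $\{(p_0,v_0,\eta)\in Z;\;|\eta|=1\}$. An immersion injective on a compact set embeds a neighborhood of it. For small $\mathcal O$, this neighborhood contains all points of $Z$ over $\mathcal O$ with $|\eta|=1$. By homogeneity, $\Lambda_{\mathcal O}$ is embedded. Now argue as in section~\ref{sec_proof}.
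\end{proof}

Replacing $L$ by $PLQ$, with $P$ and $Q$ smooth and invertible, does not affect \eqref{T}, because the terms containing $\d P$ and $\d Q$ drop out. We can therefore check that condition in any coordinates or frames.

\subsection{Conjugate vectors of order one}
By Lemma~\ref{lemma_one}, Theorem~\ref{thm_other} covers all of them, including cusps and swallowtails. When $n=2$, there are no others. For geodesics without self-intersections, this case is contained in \cite{HU}.

\subsection{Umbilics}
Let $n\ge3$. Suppose that in some coordinates centered at $v_0$ and at its image, $\exp_{p_0}$ has one of the forms
\[
\begin{split}
u&\mapsto(u_1^2+u_2u_3,\ u_2^2+u_1u_3,\ u_3,\dots,u_n),\\
u&\mapsto(u_1^2-u_2^2+u_1u_3,\ -2u_1u_2+u_2u_3,\ u_3,\dots,u_n),
\end{split}
\]
the hyperbolic and the elliptic umbilic. At $u=0$, the kernel and the cokernel of $L$ are spanned by the first two basis vectors and covectors, respectively. The upper left $2\times2$ block of $L$ is
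\[
\begin{pmatrix}2u_1&u_3\\u_3&2u_2\end{pmatrix}
\quad\text{or}\quad
\begin{pmatrix}u_3+2u_1&-2u_2\\-2u_2&u_3-2u_1\end{pmatrix}.
\]
It is linear in $u$ and runs over all symmetric matrices $H$. For non-zero $\eta$ and $\alpha$, the number $\eta H\alpha$ cannot vanish for all such $H$. Hence \eqref{T} holds, and $F$ is an FIO of order $-n/2$. Here $v_0$ has order two and is a limit of conjugate vectors of order one, so it is not regular. We are not aware of an earlier treatment of this case.

\subsection{The sphere}
On the unit sphere $S^n$, in suitable frames, $L$ is diagonal, with one entry equal to $1$ and the others equal to $\sin|v|/|v|$. At $|v|=\pi$, we get $\eta(\d L)\alpha=-\pi^{-1}(\eta\cdot\alpha)\,\d|v|$, so \eqref{T} fails when $n\ge3$. This agrees with \cite[Theorem~4]{HU}, by which a regular conjugate point of order $j$ contributes an FIO of order $-(n+1-j)/2$. Theorem~\ref{thm_other} does not contain that result for $j\ge2$.

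\begin{thebibliography}{99}

\bibitem{Chihara} H.~Chihara, \emph{Microlocal analysis of double fibration transforms with conjugate points}, arXiv:2412.14520.

\bibitem{FSU} B.~Frigyik, P.~Stefanov and G.~Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. \textbf{18} (2008), 89--108.

\bibitem{Guillemin} V.~Guillemin, \emph{On some results of Gel'fand in integral geometry}, Proc. Sympos. Pure Math. \textbf{43}, Amer. Math. Soc., 1985, 149--155.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric asymptotics}, Math. Surveys \textbf{14}, Amer. Math. Soc., 1977.

\bibitem{HJS} A.~Hassell, Q.~Jia and E.~Sussman, \emph{Lecture notes on non-elliptic Fredholm theory}, arXiv:2604.18956.

\bibitem{HK} S.~Holman and V.~P.~Krishnan, \emph{Ray transform of symmetric tensor fields on Riemannian manifolds with conjugate points}, arXiv:2501.04544.

\bibitem{HU} S.~Holman and G.~Uhlmann, \emph{On the microlocal analysis of the geodesic X-ray transform with conjugate points}, J. Differential Geom. \textbf{108} (2018), 459--494.

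\bibitem{H} L.~H\"ormander, \emph{Fourier integral operators. I}, Acta Math. \textbf{127} (1971), 79--183.

\bibitem{JR} S.~R.~Jathar and J.~Railo, \emph{Double fibration transforms: geometry and microlocal analysis}, arXiv:2611.01760.

\bibitem{MSU} F.~Monard, P.~Stefanov and G.~Uhlmann, \emph{The geodesic ray transform on Riemannian surfaces with conjugate points}, Comm. Math. Phys. \textbf{337} (2015), 1491--1513.

\bibitem{SU-Duke} P.~Stefanov and G.~Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, \emph{The geodesic X-ray transform with fold caustics}, Anal. PDE \textbf{5} (2012), 219--260; arXiv:1004.1007.

\bibitem{Vasy} A.~Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, preprint, 2020.

\bibitem{Warner} F.~W.~Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. \textbf{87} (1965), 575--604.

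\bibitem{Zhang} Y.~Zhang, \emph{The X-ray transform on a generic family of smooth curves}, arXiv:2204.01225.

\end{thebibliography}

\end{document}
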